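# Pieri rules for the flag manifolds of types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a positive rule for multiplying any Schubert class of a symplectic or orthogonal flag manifold by any special Schubert class of any isotropic Grassmannian, in torus-equivariant cohomology. For the special classes coming from the tautological subbundles we also give a closed formula in equivariant quantum cohomology.

## 1. Introduction

A Pieri rule for $G/B$ expands the product of an arbitrary Schubert class with a special class pulled back from a Grassmannian. In type A it was proved by Sottile [So], made quantum by Postnikov [Po], and made equivariant by Robinson [Ro]. It is now known even in equivariant quantum $K$-theory [FGLX, NNS].

In types B, C and D there are two families of special classes, attached to the tautological subbundle and to the quotient bundle. To my knowledge, the best previous results are these.

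* **Isotropic Grassmannians.** When both factors come from the same Grassmannian, there are rules of Hiller–Boe [HB], Pragacz–Ratajski [PR] and Buch–Kresch–Tamvakis [BKT], the last also in quantum cohomology. Li–Ravikumar [LR] gave an equivariant rule for the quotient family. Leung–Li [LL] gave a quantum rule for the subbundle family, which involves signs in some orthogonal cases.
* **Complete flags.** Bergeron–Sottile [BS] treated the classes from the *maximal* isotropic Grassmannian, in types B and C, in ordinary cohomology. Kirillov–Maeno [KM] expressed elementary symmetric polynomials in the Dunkl elements of their bracket algebras through recursively defined elements.

We solve the problem for complete flags.

* **Theorem A** is a closed formula for the subbundle family in equivariant quantum cohomology.
* **Theorem B** is a chain-counting rule for both families in equivariant cohomology. It is new even in ordinary cohomology.
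* **Theorem C** turns these into manifestly Graham-positive formulas for the structure constants of all special Schubert classes, including the two middle classes of type D.

The rules apply to every classical $G/P$, by pullback in cohomology and by Peterson's comparison formula [Wo, LS] in quantum cohomology. We do not give a quantum rule for the quotient family.

**Method.** We build the special class from linear factors, remove one factor at a time with the Chevalley formula, and, following Robinson [Ro], recognize the coefficients as localizations of smaller special classes. Robinson inducts on the positions of a permutation. We remove a *value* $a$ instead, by extracting the coefficient of the equivariant parameter $t_a$. Lemma 3 shows that almost every term then disappears.

Three other ideas are borrowed. Commutation with a divisor class is used as in [KT, Mi]. Chern polynomials and the left Weyl group action are used in type A in [FGLX]. The projection of Richardson varieties in Section 6 follows [BS, BKT, LR, LRSY].

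## 2. Notation and the two rules

Let $G$ have type $B_n$, $C_n$ ($n\ge2$) or $D_n$ ($n\ge3$), and put $\kappa=2,1,0$ respectively. Write $[r]=\{1,\dots,r\}$ and $\bar a=2n+1-a$. The Weyl group $W$ consists of the permutations of $[2n]$ with $w(\bar i)=\overline{w(i)}$, and with $|w[n]\setminus[n]|$ even in type D. We call $w(i)$ the *value* in *position* $i$.

Let $S=\mathbb Q[t_1,\dots,t_n]$, with $t_{\bar a}=-t_a$ and $wt_a=t_{w(a)}$. Take $t_1,\dots,t_n$ orthonormal. The reflections $\tau_{ij}=\tau_{\bar j\bar i}$, for $i<j$, are as follows.

* For $j\ne\bar i$, $\tau_{ij}=(i\,j)(\bar j\,\bar i)$ has positive root and coroot $\tau_{ij}^\vee=t_i-t_j$.
* In types B and C, the *sign change* $\tau_{i\bar i}=(i\,\bar i)$ has coroot $\tau_{i\bar i}^\vee=\kappa t_i$.

The simple reflections are $s_i=\tau_{i,i+1}$ for $i\le n$, except that $s_n=\tau_{n-1,n+1}$ in type D. The simple roots are $\alpha_i$, and $2\rho$ is the sum of the positive roots.

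For $v\in W$ and $\tau=\tau_{ij}$, put $d=0$ if $v(i)<v(j)$ and $d=\tau^\vee$ otherwise. Since $\ell(\tau)\le\langle2\rho,\tau^\vee\rangle-1$ [BFP], we have
$$\ell(v\tau)-\ell(v)+\langle2\rho,d\rangle\ge1. \tag{1}$$
The *quantum Bruhat graph* has an edge $v\to v\tau$ of *degree* $d$ when equality holds. The edges of degree $0$ are the Bruhat covers. The degree of a path is the sum of the degrees of its edges.

View $H_T^*(G/B)$ as a ring of functions $W\to S$, with Schubert basis $\xi^w=[\overline{B^-wB/B}]$. Put $x_i(v)=t_{v(i)}$ and $x_\lambda(v)=v\lambda$. Write $*$ for the product in $QH_T^*(G/B)$, and $q_i=q^{\alpha_i^\vee}$. We use three known facts.

**(F1)** [KK] We have $\xi^{\rm id}=1$, and $\xi^w({\rm id})=0$ for $w\neq{\rm id}$. The operator $\partial_if(v)=(f(vs_i)-f(v))/v\alpha_i$ sends $\xi^w$ to $\xi^{ws_i}$ if $ws_i<w$, and to $0$ otherwise.

**(F2)** [Mi] The quantum Chevalley formula is
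$$x_\lambda*\xi^w=(w\lambda)\,\xi^w-\sum_{w\to w\tau}\langle\lambda,\tau^\vee\rangle\, q^d\,\xi^{w\tau}.$$

**(F3)** [MNS] Each $s_i$ acts on $QH_T^*(G/B)$ by a $\mathbb Q[q]$-algebra automorphism that extends its action on $S$ and fixes all cup products of the $x_j$. It sends $\xi^w$ to $\xi^w-\alpha_i\xi^{s_iw}$ if $s_iw<w$, and fixes $\xi^w$ otherwise.

Using the cup product, define
$$E_r=E_r(z)=\prod_{i=1}^r(z-x_i).$$
Let $\mathcal F_k\subset V$ be the tautological isotropic subbundle of rank $k\le n$. Then $E_k$ is the Chern polynomial of $\mathcal F_k^*$, and $E_{2n-k}$ is that of $V/\mathcal F_k$ (divided by $z$ in type B).

### The forest rule

Fix $k\le n$. A *$k$-edge* is an edge $v\to v\tau_{ij}$ with $i\le k<j$. To a path $\gamma$ of $k$-edges attach a multigraph on $\{0,1,\dots,k\}$. A step $\tau_{ij}$ joins $i$ to $\bar j$ if $\bar j\in[k]\setminus\{i\}$, and joins $i$ to $0$ otherwise.

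Call $\gamma$ a *forest path* if this multigraph has no cycles and no parallel edges. For a forest path starting at $w$, let

* $p$ be the number of components that have an edge and do not contain $0$;
* $m$ be the number of steps that are sign changes;
* $F$ be the set of isolated vertices in $[k]$.

With the convention $0^0=1$, put
$$\Pi(\gamma)=(2z)^p\,\kappa^m\prod_{i\in F}(z-t_{w(i)}).$$

**Theorem A.** *Let $1\le k\le n$. The coefficient of $q^d\xi^u$ in $E_k*\xi^w$ equals $\Pi(\gamma)$, where $\gamma$ is any one forest path of degree $d$ from $w$ to $u$. It is $0$ if there is no such path.*

For example, in $C_2$, writing $w$ as $w(1)w(2)$,
$$E_2*\xi^{\bar1\bar2}=(z+t_1)(z+t_2)\xi^{\bar1\bar2}+q_2(z+t_1)\xi^{\bar12}+q_1q_2(z+t_2)\xi^{1\bar2}+q_1q_2\xi^{2\bar1}+q_1q_2^2 .$$

### The chain rule

The *level* of a Bruhat cover is the smallest value that changes position. Fix $1\le r<2n$. A *Pieri chain* $\gamma$ from $w$ to $u$ is a sequence
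$$w=v_{2n},\ v_{2n-1},\ \dots,\ v_0=u$$
such that, for each $a\in[2n]$, one of the following holds:

1. $v_{a-1}=v_a$;
2. $a>n$, $v_{a-1}$ covers $v_a$ with level $\bar a$, and $a\in v_{a-1}[r]\setminus v_a[r]$;
3. $a\le n$, $v_{a-1}$ covers $v_a$ with level $a$, and $a\in v_a[r]\setminus v_{a-1}[r]$.

In type C, sign changes are not allowed in case 3. Put
$$I(\gamma)=\{a: v_{a-1}=v_a\text{ and }a\in v_a[r]\}.$$

**Theorem B.** *For $1\le r<2n$, in $H_T^*(G/B)[z]$,*
$$E_r\cdot\xi^w=\sum_\gamma\ \prod_{a\in I(\gamma)}(z-t_a)\ \xi^{\mathrm{end}(\gamma)},$$
*summed over the Pieri chains starting at $w$.*

Setting $t=0$ and comparing degrees shows that $|I(\gamma)|=r-\ell(u)+\ell(w)$. So in ordinary cohomology, multiplication by the $l$-th Chern class counts the Pieri chains with $l$ covers.

For example, take $C_2$ and $r=3$. There are two chains from $1\bar2$ to $\bar12$, through $\bar21$ and through $2\bar1$. The coefficient is $(z+t_2)+(z-t_2)=2z$.

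## 3. Special classes and a degree bound

For $A\subset[2n]$ define the divided difference in $z$
$$\Delta_Af=\sum_{a\in A}\frac{f(t_a)}{\prod_{a'\in A\setminus a}(t_a-t_{a'})},\qquad \Delta_j=\Delta_{[j]}.$$
Put $s_{2n-i}=s_i$, for $i<n$ in types B and C and for $i\le n-2$ in type D. In type D also put
$$v_{j,n}=s_j\cdots s_{n-2}s_n,\quad v_{j,n+1}=v_{j,n}s_{n-1}\quad(j<n),\qquad v_{n,n+1}=s_n,$$
and $v_{j,r}=v_{j,n+1}s_{n+2}\cdots s_r$ for $r\ge n+2$.

**Lemma 1.** *Let $1\le j\le r<2n$. Then $\xi^v=\Delta_j(E_r/\nu)$ in the following cases.*

| Type | $v$ | Range | $\nu$ |
|---|---|---|---|
| B, C | $s_j\cdots s_r$ | $r<n$ or $j>n$ | $1$ |
| B, C | $s_j\cdots s_r$ | $j\le n\le r$ | $\kappa$ |
| D | $s_j\cdots s_r$ | $r\le n-2$ or $j\ge n+2$ | $1$ |
| D | $v_{j,r}$ | $j\le n\le r,\ j<r$ | $2z$ |

These classes, together with their images under the diagram automorphism $n\leftrightarrow\bar n$ in type D, are the *special Schubert classes*. They include those of [PR] ($r\le n$) and those of [BKT] ($r\ge n$).

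*Proof.* By (F1), a function on $W$ equals $\xi^v$, for $v\ne{\rm id}$, if it vanishes at the identity and has the same images as $\xi^v$ under all $\partial_i$. Our functions vanish at the identity because $j\le r$. The $\partial_i$ commute with $\Delta_j$.

Only the operator of $s_r$ acts nontrivially on $E_r$, and it gives $E_{r-1}$, with the following exceptions. In types B and C, $\partial_nE_n=\kappa E_{n-1}$. In type D, put $E_n'=E_{n-1}\cdot(z+x_n)$. The nonzero images of $E_{n-1},E_n,E_n',E_{n+1}$ are
$$\partial_{n-1}E_{n-1}=\partial_nE_{n-1}=E_{n-2},\qquad \partial_nE_n=\partial_{n-1}E'_n=2zE_{n-2},$$
$$\partial_{n-1}E_{n+1}=E_n,\qquad\partial_nE_{n+1}=E_n'.$$

We have $\Delta_jE_{j-1}=1$. In type D, $\Delta_n(E_n/2z)=0$ and $\Delta_n(E'_n/2z)=1$, since both are killed by every $\partial_i$ and take these values at the identity.

The words in the table are reduced, and admit no braid move except commuting $s_{n-1}$ and $s_n$ in type D. The lemma now follows by induction on $r$, proving along the way that $\Delta_j(E'_n/2z)=\xi^{s_j\cdots s_{n-1}}$ for $j<n$ in type D. ∎

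The next lemma is the analogue of Robinson's recursion for the special classes.

**Lemma 2.** *For $k\le n$, the class $E_k$ is a $*$-polynomial in $x_1,\dots,x_k$ over $\mathbb Z[z,q]$, of degree at most one in each $x_i$.*

*Proof.* This is clear for $k\le1$. By (F1) and the formulas above, $E_{k-1}$ is a combination of classes $\xi^v$ with $v$ a product of distinct simple reflections.

An edge $v\to v\tau$ of nonzero degree has $\ell(v)-\ell(v\tau)=\langle2\rho,\tau^\vee\rangle-1\ge\ell(\tau)$, so $\ell(v)=\ell(v\tau)+\ell(\tau)$. Since $\tau$ has a palindromic reduced word, for our $v$ it must be simple. Thus (F2) gives
$$(z-x_k)*E_{k-1}=E_k+\sum_i\langle t_k,\alpha_i^\vee\rangle\, q_i\,\partial_iE_{k-1}.$$
Each $\partial_iE_{k-1}$ is $0$ or $E_{k-2}$, so we conclude by induction. ∎

Fix $k\le n$ and write $E_k*\xi^w=\sum_uM(w,u)\xi^u$. Define the matrices $X_i$ and $X_\lambda$ of $x_i$ and $x_\lambda$ in the same way. All these matrices commute.

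**Lemma 3.** *The entry $M(w,u)$ involves the variable $t_b$ only if $w(i)=u(i)\in\{b,\bar b\}$ for some $i\le k$.*

*Proof.* Put $t=t_b$. Let $\mathcal O$ be the ring of power series in $t^{-1}$ whose coefficients are polynomials over $\mathbb Q$ in the other variables. By (F2), $X_i\equiv tG_i \pmod{\mathcal O}$, where $G_i$ is diagonal. Its entry at $v$ is $1$ if $v(i)=b$, is $-1$ if $v(i)=\bar b$, and is $0$ otherwise.

Partition $W$ into blocks according to $v^{-1}(b)$. Take $\lambda=\sum\lambda_it_i$ with integers $\lambda_1>\dots>\lambda_n>0$. Modulo $t^{-1}$, the matrix $X_\lambda/t$ equals $G_\lambda=\sum\lambda_iG_i$, which acts by distinct rational scalars on the blocks. So $[G_\lambda,\cdot\,]$ is invertible on off-block matrices.

We can therefore remove the off-block terms of $X_\lambda/t$ order by order, conjugating by matrices $1+Yt^{-l}$ for $l=1,2,\dots$. This gives $U\equiv1\pmod{t^{-1}}$ over $\mathcal O$ with $U^{-1}X_\lambda U$ block diagonal. Any matrix commuting with $U^{-1}X_\lambda U$ is block diagonal too, because the leading coefficient of its off-block part commutes with $G_\lambda$.

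Hence $U^{-1}X_iU$ is block diagonal and congruent to $tG_i$ modulo $\mathcal O$. On each block at most one of $G_1,\dots,G_k$ is nonzero, and none is if $b,\bar b\notin v[k]$. By Lemma 2, $U^{-1}MU$ is block diagonal with entries in $t\mathcal O$, and its entries lie in $\mathcal O$ on the blocks with $b,\bar b\notin v[k]$.

It follows that $M\equiv U^{-1}MU\pmod{\mathcal O}$. A polynomial that lies in $\mathcal O$ does not involve $t$. ∎

## 4. Proof of Theorem A

**Diagonal entries.** Let $s=s_i$ and $sw>w$. Apply $s$ to the expansion of $E_k*\xi^{sw}$ and take the coefficient of $\xi^w$. By (F3),
$$M(sw,w)-\alpha_iM(w,w)=sM(sw,w)-\alpha_i\,sM(sw,sw).$$
By Lemma 3, $s$ fixes $M(sw,w)$. So $M(sw,sw)=sM(w,w)$. Starting from $\xi^{\rm id}=1$, we get
$$M(w,w)=\prod_{i\le k}(z-t_{w(i)}). \tag{2}$$

**A two-term recursion.** Suppose $a=w(i)=u(j)$ with $i<j$, and put $\tau=\tau_{ij}$. Let $\mathrm{wt}(v,v')=q^d$ if $v\to v'$ is an edge of degree $d$, and $0$ if it is not an edge. Write $\dot M=-\partial M/\partial t_a$. We claim that
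$$M(w,u)=\epsilon\,\bigl(\dot M(w,u\tau)\,\mathrm{wt}(u\tau,u)-\mathrm{wt}(w,w\tau)\,\dot M(w\tau,u)\bigr), \tag{3}$$
where $\epsilon=1$ if $j\ne\bar i$ and $\epsilon=\kappa/2$ if $j=\bar i$. In type D with $j=\bar i$, this means $M(w,u)=0$.

To see this, write $X_\lambda=\mathrm{diag}(v\lambda)-N_\lambda$. Commutation with $M$ gives
$$(w\lambda-u\lambda)M(w,u)=\sum_vN_\lambda(w,v)M(v,u)-\sum_vM(w,v)N_\lambda(v,u).$$
Differentiate in $t_a$. By Lemma 3 the left side becomes $\langle\lambda,t_i-t_j\rangle M(w,u)$. By the same lemma, only $v=w\tau$ survives in the first sum and only $v=u\tau$ in the second. Since $\tau^\vee=\epsilon(t_i-t_j)$, we obtain (3).

**Moving a leaf to one end.** Two consecutive steps of a path whose reflections have disjoint supports can be exchanged. Indeed, the degree attached to each reflection is unchanged. So the two left sides of (1) still add up to $2$, and both equal $1$.

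Let $\gamma$ be a nonempty forest path. Choose a component with an edge and root it, at $0$ if it contains $0$. Consider the parent of a deepest vertex. All but at most one of the steps at this parent lead to leaves in $[k]$. So either the first or the last of these steps does, and it can be moved to the start or the end of $\gamma$ respectively.

We may therefore assume that the first or last step of $\gamma$ is $\tau_{ij}$, with $i\le k<j$ and $i$ a leaf. In particular,
$$\text{a nonempty forest path from $w$ to $u$ has } w[k]\ne u[k]. \tag{4}$$

Let $M_d(w,u)$ be the coefficient of $q^d$ in $M(w,u)$. We prove the theorem by induction on $\ell(u)-\ell(w)+\langle2\rho,d\rangle$. This integer is bounded below, and it is smaller by one in the terms on the right of (3).

**Step 1: a forest path $\gamma$ of degree $d$ gives $M_d(w,u)=\Pi(\gamma)$.** For the empty path use (2). Otherwise, suppose first that the leaf step $\tau=\tau_{ij}$ comes last. Then $a=w(i)=u(j)$. Take the coefficient of $q^d$ in (3), and evaluate its first term using $\gamma$ with the last step removed. Below, the "second term" includes its minus sign. There are four cases.

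1. *$k<j<\bar k$.* The first term is $\Pi(\gamma)$. The second vanishes by Lemma 3.

2. *$j=\bar i$.* The step can also be moved to the start. Each term is $\Pi(\gamma)/\kappa$, and $\epsilon=\kappa/2$.

3. *$j=\bar h$, where $h\in[k]\setminus\{i\}$ is also a leaf.* Again the step can be moved to the start. The two terms are $(z-t_{w(h)})\Pi(\gamma)/2z$ and $(z+t_{w(h)})\Pi(\gamma)/2z$.

4. *$j=\bar h$, where $h\in[k]$ is not a leaf.* The first term is $\Pi(\gamma)$. We show that the second vanishes.

If it did not, induction would give a path $\gamma'$ of $k$-edges from $w$ to $u$, of degree $d$, that starts with $\tau$ and never moves position $h$ again. For $l\le k$ put
$$\delta_l=u(l)-w(l)+2n\langle t_l,d\rangle .$$
This quantity is additive along paths. A $k$-edge contributes a positive amount if it moves position $l$, and zero otherwise. The step $\tau_{i\bar h}$ contributes equally to $\delta_i$ and $\delta_h$. So $\gamma$ gives $\delta_i<\delta_h$, while $\gamma'$ gives $\delta_h\le\delta_i$, a contradiction.

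In all four cases the total is $\Pi(\gamma)$. If the leaf step comes first, apply (3) to $a=w(\bar j)=u(\bar i)$. The same four cases arise, with the roles of the two terms exchanged.

**Step 2: if $M_d(w,u)\ne0$, there is a forest path of degree $d$.** If $w=u$, use (2).

Suppose $w[k]\ne u[k]$. Choose $a=w(i)=u(j)$ with $i\le k<j$. If the first term of (3) contributes, induction gives a forest path from $w$ to $u\tau$ whose weight involves $t_a$. So $i$ is isolated in it, and appending the edge $u\tau\to u$ gives a forest path. If the second term contributes, there is likewise a forest path from $w\tau$ to $u$ in which $\bar j\le k$ is isolated, and we prepend $w\to w\tau$.

Finally suppose $w[k]=u[k]$ and $w\ne u$. Choose any $a=w(i)=u(j)$ with $i<j$. Then $\tau$ preserves $[k]$. By (4) and induction, both terms of (3) vanish unless $u=w\tau$. In that case they cancel, because $M(w,w)=M(u,u)$ by (2). So $M_d(w,u)=0$. ∎

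## 5. Proof of Theorem B

In this section $q=0$. For $a\in[2n]$ define a matrix $T_a$ as follows. Its diagonal entry at $v$ is $z-t_a$ if $a\in v[r]$, and $1$ otherwise. Its $(v,v')$ entry is $1$ if $(v_a,v_{a-1})=(v,v')$ is a cover allowed in a Pieri chain. All other entries are $0$. The theorem says that $E_r$ has matrix $T_{2n}\cdots T_1$.

**Freezing small values.** Write $v\sim_bv'$ if each of the values $1,\dots,b$ has the same position in $v$ and $v'$. A cover of level $b$ moves $b$ to the right. So if we order $W$ lexicographically by $(v^{-1}(1),\dots,v^{-1}(n))$, every $X_i$ is upper triangular and every $\sim_b$-class $C$ is an interval. Taking the submatrix $X^C$ on $C$ is therefore multiplicative.

Call a position *free* for $C$ if it holds none of $1,\dots,b,\bar b,\dots,\bar1$. If $i$ is not free, $X_i^C$ is the scalar $t_{v(i)}$, for any $v\in C$. Put
$$E_r^C=\prod_{i\le r,\ i\text{ free}}(z-X_i^C),\qquad E_r^{(b)}=\bigoplus_{\sim_b\text{-classes }C}E_r^C .$$
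Then $E_r^{(0)}$ is the matrix of $E_r$, and $E_r^{(n)}=1$. It suffices to prove
$$E_r^{(b-1)}=T_{\bar b}\,E_r^{(b)}\,T_b\qquad(1\le b\le n). \tag{5}$$

Fix a $\sim_{b-1}$-class $C$, and put $t=t_b$ and $k=\min(r,2n-r)$. Split $C=C_+\sqcup C_0\sqcup C_-$ according to whether the position of $b$ is $\le k$, strictly between $k$ and $\bar k$, or $\ge\bar k$. By (F2),
$$\Omega:=X_1^C+\dots+X_k^C=\begin{pmatrix}t+\Omega_+&-P&-2R\\0&\Omega_0&-Q\\0&0&-t+\Omega_-\end{pmatrix},$$
where $\Omega_\pm$ and $\Omega_0$ do not involve $t$. The matrices $P,Q,R$ have entry $1$ for each cover between the corresponding parts, except that sign changes in type C have entry $\frac12$ in $R$. These covers all have level $b$.

**The case $r=k$.** The value $E_k(v)$ depends only on the set $v[k]$, which is determined by $\sum_{i\le k}x_i(v)$. By Lagrange interpolation, $K=E_k^C$ is a polynomial in $\Omega$ over a field of rational functions. So $K$ is block upper triangular.

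A $k$-edge that moves $b$ changes the part of $C$. Hence the diagonal blocks of $\Omega$, and so those of $K$, connect only $\sim_b$-equivalent elements. The diagonal blocks of $K$ are therefore
$$(z-t)D_+,\qquad D_0,\qquad(z+t)D_-,$$
where $D=\mathrm{diag}(D_+,D_0,D_-)$ is the restriction of $E_k^{(b)}$ to $C$. The matrix $D$ does not involve $t$. By Lemma 3, neither do the off-diagonal blocks of $K$.

The coefficient of $t$ in $K\Omega=\Omega K$ now gives
$$K_{+0}=D_+P,\qquad K_{0-}=QD_-,\qquad K_{+-}=D_++\!\!\!\!\!\!\phantom{+}\,R+RD_-\Big|_{\text{read as }D_+R+RD_-}.$$
That is, $K_{+-}=D_+R+RD_-$, and altogether $K=ADB$ with
$$A=\begin{pmatrix}1&0&R\\0&1&Q\\0&0&z+t\end{pmatrix},\qquad B=\begin{pmatrix}z-t&P&R\\0&1&0\\0&0&1\end{pmatrix}.$$

**The case $r=2n-k$.** Let $l$ be the number of free positions of $C$ in $[k]$, and put $f=\prod_{b<a\le n}(z^2-t_a^2)$. Let $\tilde D$ be the restriction of $E_r^{(b)}$ to $C$. The relation $\prod_{i\le2n}(z-x_i)=\prod_{a\le n}(z^2-t_a^2)$ gives
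$$E_k^C(-z)\,E_r^C(z)=(-1)^l(z^2-t^2)f,\qquad D(-z)\tilde D(z)=(-1)^lf\,\mathrm{diag}(-1,1,-1).$$
Put
$$\tilde A=\begin{pmatrix}1&P&R\\0&z+t&0\\0&0&z+t\end{pmatrix},\qquad\tilde B=\begin{pmatrix}z-t&0&R\\0&z-t&Q\\0&0&1\end{pmatrix}.$$
Direct multiplication gives
$$B(-z)\tilde A=(z+t)\,\mathrm{diag}(-1,1,1),\qquad A(-z)\,\mathrm{diag}(1,1,-1)\,\tilde B=z-t.$$
So $E_k^C(-z)\,\tilde A\tilde D\tilde B=(-1)^l(z^2-t^2)f$, and hence $E_r^C=\tilde A\tilde D\tilde B$.

In types B and D, the outer factors in both cases are exactly the restrictions of $T_{\bar b}$ and $T_b$. This proves (5) in those types.

**Type C.** Write $R=R_1+\frac12R_2$, where $R_2$ records the sign changes. Exchanging the values $b$ and $\bar b$ maps a $\sim_b$-class $C'\subset C_+$ onto a class $C''\subset C_-$ with the same free positions.

This map changes length by a constant. Indeed, $\ell(v)$ counts the positive roots $\alpha$ with $v^{-1}\alpha<0$. The roots in the span of $t_{b+1},\dots,t_n$ are fixed by the exchange. The other positive roots are permuted by $\langle s_{b+1},\dots,s_n\rangle$, so their contribution is constant on each $\sim_b$-class.

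Thus the map identifies $X_i^{C'}$ with $X_i^{C''}$ for free $i$, and the $(C',C'')$ block of $R_2$ is zero or the identity. Hence $D_+R_2=R_2D_-$, and likewise for $\tilde D$.

In both factorizations, $R$ enters only through $D_+R+RD_-$ or its analogue for $\tilde D$. So we may replace $R$ by $R_1+R_2$ in the left factor and by $R_1$ in the right factor. This is (5). ∎

## 6. Positive formulas for the structure constants

Call a linear form *positive* if it is a nonnegative rational combination of simple roots. The forms $t_a-t_c$ ($a<c$) and $t_a$ ($a\le n$) are positive, with two exceptions in type D: $t_n-t_{n+1}$ and $t_n$. To handle these exceptions we need one more fact.

**Proposition 4.** *In type D, let $r\ge n$ and suppose there are $N>0$ Pieri chains from $w$ to $u$. Put*
$$I=\bigcap_\gamma I(\gamma),\qquad e=r-\ell(u)+\ell(w)-|I|,\qquad h=\#\{a\le n: a,\bar a\notin I\}.$$
*Then the coefficient of $\xi^u$ in $E_r\xi^w$ is $Nz^e\prod_{a\in I}(z-t_a)$. Moreover, either $e=h=0$ or $1\le e<h$.*

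*Proof.* The coefficient is the integral of $E_r$ over the Richardson variety $X^w_u$, which is irreducible. Let $\mathbb C^*$ scale $V^*$ with weight $z$, so that the coordinate hyperplane $y_a=0$ has class $z-t_a$.

Let $\mathcal K\subset V^*$ be the annihilator of $\mathcal F_{2n-r}^\perp$. It is an isotropic subbundle, and $E_r$ is the Euler class of $V^*/\mathcal K$. Pushing forward to $V^*$, we see that the coefficient is an integer multiple of $[Z]$, where $Z$ is the image of $\mathcal K|_{X^w_u}$. The variety $Z$ is closed, irreducible and $T\times\mathbb C^*$-stable. It lies in the quadric $\sum_{a\le n}y_ay_{\bar a}=0$.

For the moment, define $I$ as the set of $a$ with $y_a=0$ on $Z$, and define $h$ from this set. Let $L\subset V^*$ be cut out by these coordinates. Consider the flat map
$$\pi:L\to\mathbb C^h,\qquad y\mapsto(y_ay_{\bar a})_{a\le n;\ a,\bar a\notin I}.$$
Over $(\mathbb C^*)^h$ it is a trivial bundle with smooth irreducible fibres. In each such fibre, $T$ is transitive on the points whose coordinates in $L$ are all nonzero. A general point of $Z$ is such a point. Hence $[Z]=\pi^*[Y]$ in $L$, where $Y=\overline{\pi(Z)}$.

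The variety $Y$ is a cone in a space of weight $2z$. So $[Y]=\deg(Y)(2z)^e$ with $e=\operatorname{codim}Y$. If $h>0$, then $Y$ is nonzero and lies in a hyperplane, so $1\le e<h$. If $h=0$, then $e=0$.

Thus the coefficient is a constant times $z^e\prod_{a\in I}(z-t_a)$. We compare this with Theorem B. Setting $t=0$ shows that the constant is $N$. Next set $z=t_a=1$ and the other variables to $0$. Every chain then has nonnegative weight, and the weight is zero exactly when $a\in I(\gamma)$. Hence $I=\bigcap I(\gamma)$. The formula for $e$ follows by degree. ∎

We now define the polynomials in the final rule. Given $j$, a set $I\subset[2n]$ and $e\ge0$, write $[j]\setminus I=\{a_1<\dots<a_l\}$. Let $y_1,\dots,y_g$ consist of $e$ zeros followed by the $t_c$ with $c\in I$ and $c>j$, in increasing order of $c$. Put
$$\Lambda_j(I,e)=\sum_{1\le i_1<\dots<i_{g-l+1}\le g}\ \prod_{s=1}^{g-l+1}\bigl(t_{a_{i_s-s+1}}-y_{i_s}\bigr). \tag{6}$$
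This is $0$ if $l=0$ or $l>g+1$.

For $A\subset[j]$ with $j\le n$, and a set $J$ whose elements satisfy $c>j$ and $\bar c\notin A$, define
$$\Phi(\emptyset,J)=0,\qquad\Phi(A,\emptyset)=|A|\bmod2,$$
$$\Phi(A,J)=(t_a-t_c)\,\Phi(A,J\setminus c)+\Phi\bigl(A\setminus a,\ (J\setminus c)\cup\{\bar a\}\bigr), \tag{7}$$
where $a=\min A$ and $c=\min J$.

**Theorem C.** *Let $\xi^v=\Delta_j(E_r/\nu)$ be a special class as in Lemma 1.*

*(a) If $\nu$ is a number, the coefficient of $\xi^u$ in $\xi^v\xi^w$ is $\nu^{-1}\sum_\gamma\Lambda_j(I(\gamma),0)$, summed over the Pieri chains from $w$ to $u$.*

*(b) If $\nu=2z$, this coefficient is $0$ when there is no Pieri chain. Otherwise, with $N,I,e$ as in Proposition 4, it is*
$$\tfrac N2\,\Lambda_j(I,e-1)\quad\text{if }e\ge1,\qquad\qquad N\,\Phi(A,J)\quad\text{if }e=0,$$
*where $A=[j]\setminus I$ and $J=\{c\in I:c>j,\ \bar c\notin A\}$.*

*(c) Let $r\le n$ and $(u,d)\ne(w,0)$. The coefficient of $q^d\xi^u$ in $\xi^v*\xi^w$ is $0$ unless there is a forest path of degree $d$ from $w$ to $u$, for $k=r$. If there is one, the coefficient is*
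$$2^p\kappa^m\nu^{-1}\Lambda_j(w(F),p)\quad\text{if $\nu$ is a number},\qquad 2^{p-1}\Lambda_j(w(F),p-1)\quad\text{if }\nu=2z.$$

*In every case, all linear factors that occur in (6) and (7) are positive.*

The remaining special classes of type D are obtained by applying the diagram automorphism.

*Proof.* The operator $\Delta_j$ is linear over $S[q]$. So each structure constant is $\Delta_j(K/\nu)$, where $K(z)$ is the coefficient given by Theorem A, Theorem B or Proposition 4. For $a\in A$ we have
$$\Delta_A\bigl((z-y)f\bigr)=(t_a-y)\Delta_Af+\Delta_{A\setminus a}f. \tag{8}$$
Also $\Delta_A1$ is $1$ if $|A|=1$, and $0$ otherwise.

Use (8) first to cancel the factors $z-t_a$ with $a\in I\cap[j]$. Then apply it repeatedly to the first remaining $a_i$ and the first remaining $y_i$. This gives
$$\Delta_j\Bigl(z^e\prod_{a\in I}(z-t_a)\Bigr)=\Lambda_j(I,e). \tag{9}$$
The formulas in (a), in (b) for $e\ge1$, and in (c) follow. For (c) with $\nu=2z$, note that $k=n$ in type D. No step then meets the vertex $0$, so $p\ge1$.

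In (b) with $e=0$ we have $h=0$, so $\bar a\in I$ for every $a\in A$. The structure constant is then $N$ times
$$\Delta_A\Bigl(\frac1{2z}\prod_{a\in A}(z+t_a)\prod_{c\in J}(z-t_c)\Bigr).$$
By (8), this expression satisfies (7). For $J=\emptyset$ it is the sum of the residues of $\frac1{2z}\prod_{a\in A}\frac{z+t_a}{z-t_a}$ at the points $t_a$. The residues at $0$ and $\infty$ show that this sum is $\frac12(1-(-1)^{|A|})$. So the expression equals $\Phi(A,J)$.

It remains to check positivity. In (7) we always have $a\le j<c$ and $c\ne\bar a$, so $t_a-t_c$ is a positive root.

In (6) each factor is $t_a-t_c$ with $a\le j<c$, or $t_a$ with $a\le j\le n$. A nonpositive factor would require type D and $a=j=n$, which can happen only in (b). There $n=a_l$, and $l\ge h>e$ by Proposition 4. The form $t_{a_l}$ is paired only with entries $y_i$ for $i\ge l$. But the zeros and $t_{n+1}$ lie among the first $e$ entries of the list for $\Lambda_n(I,e-1)$. So no such factor occurs. ∎

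By (9), $\Lambda_j(I,0)$ is the restriction of a special class of the type A Grassmannian $Gr(|I|,2n)$ to the fixed point $I$, specialized at $t_{\bar a}=-t_a$. So Theorem C(a) has the same form as Robinson's formula, with one localization for each Pieri chain.
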